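\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\Rig}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Erel}{E_{\mathrm{rel}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Rigid Bodies in an Inviscid Compressible Fluid]{Global Existence and Weak-Strong Uniqueness for Rigid Bodies in an Inviscid Compressible Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

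\begin{document}

\begin{abstract}
We study finitely many rigid bodies moving freely in a container filled with an inviscid isentropic gas. For every adiabatic exponent $\gamma>1$ and all finite-energy data without initial contact, we construct a dissipative measure-valued solution that exists for all time, through collisions. The pressure on the solids and the contact forces are obtained as nonnegative measures, except at the contact points of jammed configurations. Generic smooth shapes cannot jam, and an example shows that the exception is needed. We also prove weak-strong uniqueness and stability for every Lipschitz solution with positive density, and for a class of solutions with vacuum. For one body, Li and Wiedemann had obtained short-time existence when $\gamma>3/2$, and weak-strong uniqueness under an additional boundary condition on the velocity gradient.
\end{abstract}

\keywords{fluid-structure interaction, compressible Euler equations, measure-valued solution, collision, weak-strong uniqueness, vacuum}
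\maketitle

\section{Introduction}

\subsection{Mathematical description}

Let $\Omega\subset\R^3$ be a bounded $C^2$ domain. The reference bodies $K_1,\dots,K_N$ are closures of bounded $C^2$ domains. Each has a density $\varrho_i\in L^\infty(K_i)$ with a positive lower bound, and its center of mass is the origin. A \emph{configuration} is a point $q=(X_i,\mathbb O_i)_{i=1}^N$ of $\mathcal Q=(\R^3\times SO(3))^N$, viewed as a subset of a Euclidean space. It determines
\[
Y_i(y)=X_i+\mathbb O_iy,\qquad \B_i=Y_i(K_i),\qquad \rho_i=(\varrho_i\circ Y_i^{-1})\,1_{\B_i}.
\]
We treat the container as one more solid, $\B_0=\R^3\setminus\Omega$. The gas fills $\F=\R^3\setminus\bigcup_{i=0}^N\B_i$. Let $d_i$ be the signed distance to $\partial\B_i$, positive outside $\B_i$. It is $C^2$ near $\partial\B_i$, where $n_i=\nabla d_i$ extends the outward normal.

Along a motion $q(t)$ we write $\B_{i,t}$ and $\F_t$. The solid velocities are $u_0=0$ and
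\[
u_i=\partial_tY_i\circ Y_i^{-1}=V_i+\omega_i\times(x-X_i).
\]
They belong to the space $\Rig=\{x\mapsto a+b\times x: a,b\in\R^3\}$ of rigid fields. The fluid carries the index $F:=N+1$. For $\gamma>1$ the system is
\begin{equation}\label{model}
\left\{
\begin{aligned}
&\partial_t\rho_F+\Div(\rho_Fu_F)=0&&\text{in }\F_t,\\
&\partial_t(\rho_Fu_F)+\Div(\rho_Fu_F\otimes u_F)+\nabla\rho_F^\gamma=0&&\text{in }\F_t,\\
&(u_F-u_i)\cdot n_i=0&&\text{on }\partial\B_{i,t},\ 0\le i\le N,\\
&\frac{\mathrm d}{\mathrm dt}\int\rho_iu_i\cdot\xi\dd x=-\int_{\partial\B_{i,t}}\rho_F^\gamma\,n_i\cdot\xi\dd S&&\text{for }\xi\in\Rig,\ 1\le i\le N.
\end{aligned}\right.
\end{equation}
The last line contains Newton's laws for both linear and angular momentum.

A configuration is \emph{admissible} if $\B_0,\dots,\B_N$ have disjoint interiors, and \emph{separated} if these sets are disjoint. In an admissible configuration, a point of $\B_i\cap\B_j$ with $i\ne j$ is a \emph{contact point}. There $n_i=-n_j$, so no point belongs to three solids. An admissible configuration is \emph{unjammed} if there are $\xi_1,\dots,\xi_N\in\Rig$ such that, with $\xi_0=0$,
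\begin{equation}\label{unjam}
(\xi_j-\xi_i)\cdot n_i>0\quad\text{on }\B_i\cap\B_j,\qquad 0\le i<j\le N.
\end{equation}
Otherwise it is \emph{jammed}: its contacts cannot all be opened to first order. By compactness, \eqref{unjam} persists at nearby admissible configurations, so the jammed ones form a closed set.

The initial data consist of a separated configuration $q^0$, velocities $u_1^0,\dots,u_N^0\in\Rig$, and measurable functions $\rho_F^0\ge0$ and $u_F^0$ on $\F_0$, extended by zero, with
\begin{equation}\label{data}
E^0:=\int\frac{(\rho_F^0)^\gamma}{\gamma-1}\dd x+\frac12\sum_{j=1}^F\int\rho_j^0|u_j^0|^2\dd x<\infty.
\end{equation}

\subsection{Literature review and main results}

For viscous fluids, weak solutions that continue past collisions were constructed by Feireisl \cite{Fe} for a compressible fluid without slip, and by Chemetov and Ne\v{c}asov\'a \cite{CN} for an incompressible fluid with slip on the body. The compressible problem with Navier slip was solved up to collision in \cite{NRRS}, for $\gamma>3/2$. Its incompressible inviscid limit is studied in \cite{BNR}. Measure-valued solutions for a body in an incompressible perfect fluid were introduced in \cite{CKNRT}. For a compressible perfect fluid, Feireisl and M\'acha \cite{FM} produced weak solutions by convex integration, and Rousset and Su \cite{RS} proved local existence of classical solutions.

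The closest work is that of Li and Wiedemann \cite{LW}, who treat \eqref{model} with $N=1$. By a vanishing viscosity limit they obtain a dissipative measure-valued solution for $\gamma>3/2$, on a short time interval during which the body stays away from the wall. They expect the restriction on $\gamma$ to be unnecessary. They also prove weak-strong uniqueness when both bodies stay away from the wall and the strong solution is $C^1$, has positive density, and satisfies
\begin{equation}\label{extra}
n_1\cdot\nabla(u_F-u_1)\,n_1=0\quad\text{on }\partial\B_{1,t}.
\end{equation}
Condition \eqref{extra} is not part of \eqref{model}, and it is restrictive. In a radial flow around a ball at rest it says that $\Div u_F=0$ on the sphere, so that the density there can never change.

Our first result gives existence for the whole range of $\gamma$ and for all time. It uses the notation of Section~\ref{sec:def}. There $\Gamma_{iF}$ is the space-time boundary of the $i$-th solid, $\Gamma_{ij}$ is the contact set of two solids, $\Sigma$ is the set of contact points at jammed times, and $\Lambda(\Psi)$ is the weak form of the momentum equations.

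\begin{theorem}[Global Existence]\label{thm:ex}
Let $\gamma>1$ and $N\ge1$. For all initial data as in \eqref{data}, system \eqref{model} has a dissipative Young measure-valued solution $(\nu,\D,q)$ on $[0,\infty)$, in the sense of Definition~\ref{def:mv}, with the following further properties.
\begin{enumerate}[\rm(a)]
\item The momentum defect $\nu^M_t$ is positive semidefinite, and
\[
\tr\nu_t^M(\overline\Omega)\le\max\{2,3(\gamma-1)\}\,\D(t)\quad\text{for a.e. }t.
\]
\item There are nonnegative Radon measures $\mu_{ij}$ on $([0,\infty)\times\R^3)\setminus\Sigma$, carried by $\Gamma_{ij}$, such that
\begin{equation}\label{reaction}
\Lambda(\Psi)=\sum_{0\le i<j\le F}\int(\Psi_j-\Psi_i)\cdot n_i\dd\mu_{ij}
\end{equation}
for every test field $\Psi$. In particular, $\Lambda(\Psi)=0$ for every test field that satisfies the slip conditions.
\item The velocities $V_i,\omega_i$ are locally of bounded variation on the set of times at which $q(t)$ is unjammed. They are locally H\"older continuous, with exponent $\frac{\gamma-1}{3\gamma-1}$, on the set of times at which $q(t)$ is separated.
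\end{enumerate}
\end{theorem}

The measure $\mu_{iF}$ replaces $\rho_F^\gamma\dd S\dd t$. For $j\le N$, the measure $\mu_{ij}$ is a frictionless contact force. No law of restitution is asserted. Near $\Sigma$ the test fields are required to be rigid, as in the no-slip theory \cite{Fe}. The next statement shows that $\Sigma$ is usually empty, but cannot be left out of the theorem.

\begin{proposition}\label{prop:jam}\leavevmode
\begin{enumerate}[\rm(a)]
\item Let $\Omega,K_1,\dots,K_N$ be of class $C^\infty$. For almost every small $r>0$, the bodies $\{\dist(\cdot,K_i)\le r\}$ have no jammed configuration in $\Omega$.
\item Let $N=1$, and suppose that a separated configuration exists. There is no jammed configuration if $\Omega$ is a ball, or if $K_1$ is a ball and $\Omega$ is convex.
\item There are a smooth container, a ball, and initial data for which no solution satisfies \eqref{reaction} with measures locally finite on all of $[0,\infty)\times\R^3$ and with test fields unrestricted near $\Sigma$.
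\end{enumerate}
\end{proposition}

We describe strong solutions through their enthalpy. Put $\alpha=1/(\gamma-1)$ and $h_\pm=\max\{\pm h,0\}$. For $h\in\R$ and $\rho\ge0$ define
\[
\Pi(h)=\sup_{\rho\ge0}\Big(h\rho-\frac{\rho^\gamma}{\gamma-1}\Big),\qquad
\Phi(\rho\,|\,h)=\frac{\rho^\gamma}{\gamma-1}-h\rho+\Pi(h)\ge0 .
\]
Then
\begin{equation}\label{Pi}
\Pi'(h)=\Big(\frac{\gamma-1}{\gamma}h_+\Big)^{\alpha},\quad \Pi=(\Pi')^\gamma,\quad (\gamma-1)h\Pi'=\gamma\Pi,\quad \rho h_-\le\Phi(\rho\,|\,h),
\end{equation}
and $\Phi(\rho\,|\,h)=0$ only for $\rho=\Pi'(h)$.

A \emph{strong solution} on $[0,T]$ consists of a $C^{1,1}$ curve $\tilde q$ of admissible configurations, with $\tilde q(0)$ separated, and of Lipschitz functions $H,U$ on the closure of its space-time fluid region. Objects belonging to $\tilde q$ carry a tilde. We require that $R=\Pi'(H)$ and $U$ satisfy the last two lines of \eqref{model}, and that for some constant $L$
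\begin{equation}\label{strong}
\begin{gathered}
|f|+|g|^2\le LH_-\quad\text{a.e. in the fluid region, where}\\
f:=\partial_tH+U\cdot\nabla H+(\gamma-1)H\Div U,\qquad g:=\partial_tU+U\cdot\nabla U+\nabla H.
\end{gathered}
\end{equation}
Where $H>0$, these are the Euler equations. Hence \emph{every Lipschitz solution of \eqref{model} whose density has a positive lower bound is a strong solution}, with $H=\frac{\gamma}{\gamma-1}\rho_F^{\gamma-1}$. This includes the strong solutions of \cite{LW} and the isentropic solutions of \cite{RS}.

\begin{theorem}[Weak-Strong Uniqueness]\label{thm:ws}
Let $\gamma>1$ and $N\ge1$. Let $(H,U,\tilde q)$ be a strong solution on $[0,T]$, and let $(\nu,\D,q)$ be any dissipative Young measure-valued solution on $[0,T)$ with the same initial data. Then
\[
q=\tilde q,\qquad \D=0,\qquad \nu=\delta_{(R,\sqrt R\,U)}\quad\text{a.e. in the fluid region.}
\]
More generally, suppose only that $q^0=\tilde q(0)$, and set
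\[
\Erel^0=\int_{\F_0}\Big(\frac12\rho_F^0|u_F^0-U(0)|^2+\Phi(\rho_F^0\,|\,H(0))\Big)\dd x+\frac12\sum_{i=1}^N\int\rho_i^0|u_i^0-\tilde u_i(0)|^2\dd x .
\]
There are $c,C>0$, depending only on $\gamma$, the solids, the strong solution and the norm $\|\zeta\|_{L^1(0,T)}$ from \eqref{defect}, with the following property. If $\Erel^0\le c$, then $q(t)$ is separated on $[0,T]$, and the relative energy \eqref{Erel} satisfies
\begin{equation}\label{stab}
\Erel(t)+\D(t)+|q-\tilde q|^2(t)+|q'-\tilde q'|^2(t)\le C\Erel^0\quad\text{for a.e. }t\in(0,T).
\end{equation}
\end{theorem}

Thus \eqref{extra} is not needed, and neither solution is assumed to avoid collisions.

\begin{remark}
Condition \eqref{strong} allows the two usual kinds of vacuum. It holds, with $H\ge0$, if the sound speed and the velocity are Lipschitz and solve the symmetrized system of \cite{MUK}. It also holds for a motion without contacts with a physical vacuum, if $H,U$ are $C^2$ up to a free boundary that avoids the solids and on which $\nabla H\ne0$. To see this, extend $H,U$ across that boundary as $C^2$ functions. Then $f,g$ are bounded by a multiple of the distance to the gas, and $H_-$ is comparable to this distance. Farther away, keep $H$ negative and let $U$ be any Lipschitz field with the slip conditions. For related results without bodies, see \cite{LXZ,GJW}. We make no claim about solutions with vacuum that cannot be put in the form \eqref{strong}.
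\end{remark}

For existence, we replace all boundary conditions by repulsive potentials, a classical device for unilateral constraints \cite{Sch}, and add a regularization of Voigt type (cf.\ \cite{CLT}). The approximate problem is an ordinary differential equation whose test functions do not depend on the positions of the bodies. The repulsive forces have a sign, so one well-chosen test function bounds them in $L^1$. Compare the measure-valued contact forces for viscoelastic solids in \cite{CGK}.

For uniqueness, we follow \cite{LW} in combining the relative energy method for measure-valued solutions \cite{GSW,FGSW} with a change of coordinates that is rigid near the bodies \cite{GS,KNP,CKNRT}. Two further ingredients are needed. A boundary corrector with bounded, though not small, gradient removes \eqref{extra}. A weighted bound for $\nabla H$, which follows from the equations themselves, handles vacuum when $\gamma>2$.

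Section~2 defines the solutions and proves Theorem~\ref{thm:ex}. Section~3 proves Theorem~\ref{thm:ws}. Proposition~\ref{prop:jam} is proved in the Appendix.

\section{Existence of Young Measure-Valued Solutions}

\subsection{Basic Facts on Young Measures}

The variable $\lambda=(\lambda_1,\lambda')\in[0,\infty)\times\R^3$ stands for $(\rho_F,\sqrt{\rho_F}\,u_F)$. We put
\[
e(\lambda)=\frac{|\lambda'|^2}{2}+\frac{\lambda_1^\gamma}{\gamma-1},\qquad \mathbb S(\lambda)=\lambda'\otimes\lambda'+\lambda_1^\gamma\mathbb I .
\]
We use the fundamental theorem on Young measures and its lower semicontinuity statement \cite[Chapter~6]{Pe} in the following form.

\begin{lemma}\label{lem:YM}
Let $z_k:(0,\infty)\times\Omega\to[0,\infty)\times\R^3$ be such that $e(z_k)$ is bounded in $L^\infty(0,\infty;L^1(\Omega))$. Along a subsequence, there is a weakly-$*$ measurable family of probability measures $\nu_{t,x}$ such that, for every continuous function $b$:
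\begin{enumerate}[\rm(i)]
\item if $b(z_k)$ is bounded in $L^\infty(0,\infty;L^p(\Omega))$ with $p>1$, its weak-$*$ limit is $\langle b,\nu\rangle$;
\item if $b\ge0$ and $b(z_k)$ converges weakly-$*$ in $L^\infty_w(0,\infty;\mathcal M(\overline\Omega))$ to $\bar b$, then the defect $m_t^b:=\bar b_t-\langle b,\nu_{t,\cdot}\rangle\dd x$ is nonnegative for a.e.\ $t$.
\end{enumerate}
\end{lemma}

\subsection{Definition of Dissipative Young Measure-Valued Solutions}\label{sec:def}

Let $0<T\le\infty$, and let $q$ be a Lipschitz curve of admissible configurations on $[0,T)$. For distinct $i,j\in\{0,\dots,N\}$ set
\[
\Gamma_{iF}=\{(t,x):x\in\partial\B_{i,t}\},\qquad\Gamma_{ij}=\Gamma_{iF}\cap\Gamma_{jF}.
\]
Let $\Sigma$ be the closed set of all $(t,x)$ such that $q(t)$ is jammed and $x$ is one of its contact points.

A \emph{test field} is a tuple $\Psi=(\Psi_1,\dots,\Psi_N,\Psi_F)$, completed by $\Psi_0=0$, that vanishes for $t$ outside a compact subset of $[0,T)$ and has the following properties. For $i\le N$, the map $\Psi_i:[0,T)\to\Rig$ is Lipschitz. The field $\Psi_F$ is Lipschitz on $[0,T)\times\R^3$, its gradient $\nabla\Psi_F$ is continuous, and $\partial_t\Psi_F(t,\cdot)$ is continuous for a.e.\ $t$. Finally,
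\begin{equation}\label{lock}
\Psi_F=\Psi_i=\Psi_j\quad\text{in a neighborhood of }\Sigma\cap\Gamma_{ij},\qquad 0\le i<j\le N.
\end{equation}
We denote by $\tilde{\mathcal V}$ the class of test fields that satisfy the slip conditions
\begin{equation}\label{slip}
(\Psi_F-\Psi_i)\cdot n_i=0\quad\text{on }\Gamma_{iF},\qquad0\le i\le N,
\end{equation}
and in addition $n_i\cdot\nabla(\Psi_F-\Psi_i)\,n_i=0$ on $\Gamma_{iF}$ for $1\le i\le N$.

Given a Young measure $\nu$, we write $\bar\rho=\langle\lambda_1,\nu\rangle$, $\bar m=\langle\sqrt{\lambda_1}\lambda',\nu\rangle$ and
\begin{gather*}
\mathcal P_t(\Psi)=\int_{\F_t}\bar m\cdot\Psi_F\dd x+\sum_{i=1}^N\int\rho_iu_i\cdot\Psi_i\dd x,\qquad
\mathcal P^0(\Psi)=\sum_{j=1}^F\int\rho_j^0u_j^0\cdot\Psi_j(0)\dd x,\\
\mathcal A_t(\Psi)=\mathcal P_t(\partial_t\Psi)+\int_{\F_t}\langle\mathbb S,\nu\rangle:\nabla\Psi_F\dd x .
\end{gather*}

\begin{definition}\label{def:mv}
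A \emph{dissipative Young measure-valued solution} on $[0,T)$ is a triple $(\nu,\D,q)$ with the following properties.
\begin{enumerate}[(1)]
\item \textbf{Regularity.} The curve $q$ is Lipschitz, consists of admissible configurations, and starts at $q^0$. The $\nu_{t,x}$, $x\in\F_t$, form a weakly-$*$ measurable family of probability measures on $[0,\infty)\times\R^3$. Moreover $0\le\D\in L^\infty(0,T)$.
\item \textbf{Energy.} For a.e.\ $t$,
\begin{equation}\label{energy}
E(t):=\int_{\F_t}\langle e,\nu\rangle\dd x+\frac12\sum_{i=1}^N\int\rho_i|u_i|^2\dd x+\D(t)\le E^0 .
\end{equation}
\item \textbf{Mass.} For all $\psi\in C_c^\infty([0,T)\times\R^3)$,
\begin{equation}\label{mass}
\int_0^T\!\!\int_{\F_t}(\bar\rho\,\partial_t\psi+\bar m\cdot\nabla\psi)\dd x\dd t+\int\rho_F^0\psi(0)\dd x=0 .
\end{equation}
\item \textbf{Momentum.} There are a function $\zeta\ge0$, integrable on bounded intervals, and a weakly-$*$ measurable family of matrix-valued measures $\nu_t^M$ on $\overline\Omega$, not charging the interior of any solid, such that for a.e.\ $t$
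\begin{equation}\label{defect}
\Big|\int\nabla\varphi:\mathrm d\nu_t^M\Big|\le\zeta(t)\D(t)\|\varphi\|_{C^1(\overline\Omega)}\quad\text{for all }\varphi\in C^1(\overline\Omega;\R^3),
\end{equation}
and such that the functional
\[
\Lambda(\Psi):=-\mathcal P^0(\Psi)-\int_0^T\Big(\mathcal A_t(\Psi)+\int\nabla\Psi_F:\mathrm d\nu_t^M\Big)\dd t
\]
vanishes on $\tilde{\mathcal V}$.
\end{enumerate}
\end{definition}

\begin{remark}
For $N=1$ and before contact, this is the notion of \cite[Definition~2.1]{LW}, written distributionally in time, with two qualifications. First, our test fields have finite regularity. They lie in the class to which \cite{LW} extends its formulation in order to test with the strong solution. Second, we ask only that $V_i,\omega_i$ be bounded. The definition in \cite{LW} lists absolute continuity, but boundedness is what the compactness argument there provides and what the uniqueness proof uses. We do not prove absolute continuity; Theorem~\ref{thm:ex}(c) is the regularity we obtain. We keep the small class $\tilde{\mathcal V}$ and the weak bound \eqref{defect} so that Theorem~\ref{thm:ws} applies to the solutions considered in \cite{LW}.
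\end{remark}

\subsection{Proof of Theorem \ref{thm:ex}}

The proof has five steps.

\smallskip
\textbf{Step 1: The approximate system.}
Choose $u_F^{0,k}\in C_c^\infty(\R^3;\R^3)$ converging to $u_F^0$ in $L^2(\rho_F^0\dd x)$. Then choose small numbers $\epsilon_k\downarrow0$ with $\epsilon_k\|u_F^{0,k}\|_{W^{4,2}}^2\to0$. We write $\epsilon=\epsilon_k$ and set
\[
K_F=\{x:d_i(x)\ge\epsilon\text{ in the configuration }q^0,\ 0\le i\le N\},\qquad\varrho_F=(\rho_F^0+\epsilon)1_{K_F}.
\]
Like $K_1,\dots,K_N$, the set $K_F$ is the closure of a bounded open set with $C^2$ boundary, and its density has a positive lower bound on it. The repulsive potential is
\[
W_\epsilon(s)=(\epsilon/s-1)_+^4,\qquad s>0 .
\]

The unknowns are $q$, a map $Y_F\in\mathrm{id}+C_b^1(\R^3;\R^3)$, and
\[
\mathbf u=(u_1,\dots,u_N,u_F)\in\mathbb X:=\Rig^N\times W^{4,2}(\R^3;\R^3).
\]
Their initial values are $q^0$, $\mathrm{id}$ and $(u_1^0,\dots,u_N^0,u_F^{0,k})$. Let $\rho_F\dd x$ be the image of $\varrho_F\dd y$ under $Y_F$. We impose $\partial_tY_j=u_j\circ Y_j$ for $1\le j\le F$ and, for all $\Psi\in\mathbb X$,
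\begin{equation}\label{approx}
\begin{aligned}
&\sum_{j=1}^F\int\rho_j(\partial_tu_j+u_j\cdot\nabla u_j)\cdot\Psi_j\dd x+\epsilon(\partial_tu_F,\Psi_F)_{W^{4,2}}\\
&\qquad=\int\rho_F^\gamma\Div\Psi_F\dd x+\sum_{0\le i<j\le F}\int(\Psi_j-\Psi_i)\cdot n_i\,\mu_{ij}^\epsilon\dd x,
\end{aligned}
\end{equation}
where $\mu_{ij}^\epsilon:=-W_\epsilon'(d_i)\rho_j\ge0$ on $Y_j(K_j)$ and $\mu_{ij}^\epsilon:=0$ elsewhere.

\begin{lemma}\label{lem:ode}
This problem has a solution on $[0,\infty)$ such that $d_i>0$ on $Y_j(K_j)$ whenever $0\le i<j\le F$. It conserves
\begin{equation}\label{Eeps}
E^\epsilon=\frac12\sum_{j=1}^F\int\rho_j|u_j|^2\dd x+\int\frac{\rho_F^\gamma}{\gamma-1}\dd x+\frac\epsilon2\|u_F\|_{W^{4,2}}^2+\sum_{i<j}\int\rho_jW_\epsilon(d_i)\dd x .
\end{equation}
\end{lemma}

\begin{proof}
We work in the open set of states $(q,Y_F,\mathbf u)$ for which $\det\nabla Y_F>0$ on $K_F$ and $d_i>0$ on $Y_j(K_j)$ for $i<j$. Pull each integral in \eqref{approx} back to its reference set $K_j$. For instance, the pressure term becomes
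\[
\int_{K_F}\varrho_F^\gamma(\det\nabla Y_F)^{1-\gamma}(\Div\Psi_F)\circ Y_F\dd y .
\]
Then \eqref{approx} takes the form $A\,\partial_t\mathbf u=b$, where $A:\mathbb X\to\mathbb X^*$ is symmetric and coercive and $b\in\mathbb X^*$. Since $W^{4,2}(\R^3)\subset C_b^2(\R^3)$, the quantities $A$, $b$ and $u_F\circ Y_F\in C_b^1$ are locally Lipschitz functions of the state. The Picard--Lindel\"of theorem gives a maximal solution. The map $Y_F$ is the flow of $u_F$, hence a diffeomorphism.

Since $\partial_td_i=-u_i\cdot n_i$, the pulled-back integrals satisfy
\[
\frac{\mathrm d}{\mathrm dt}\int\rho_jW_\epsilon(d_i)=-\int(u_j-u_i)\cdot n_i\,\mu_{ij}^\epsilon,\qquad
\frac{\mathrm d}{\mathrm dt}\int\frac{\rho_F^\gamma}{\gamma-1}=-\int\rho_F^\gamma\Div u_F .
\]
Taking $\Psi=\mathbf u$ in \eqref{approx} shows that $E^\epsilon$ is constant.

Suppose that the maximal time is finite. In the rest of this proof, constants may depend on it and on $\epsilon$. By \eqref{Eeps}, $\mathbf u$ is bounded in $\mathbb X$. So the $Y_j$ have a common Lipschitz constant $\ell\ge1$, and $\det\nabla Y_F\ge c$. We exclude contact by an argument of the type used in \cite{HK}. Let $i<j$ and $y\in K_j$, and suppose that $h=d_i(Y_j(y))\le\epsilon/4$. The set $K_j\cap B(y,h/\ell)$ has measure at least $ch^3$, and $d_i\circ Y_j\le2h$ on it. Therefore
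\[
E^\epsilon\ge ch^3\big(\epsilon/(4h)\big)^4,
\]
which bounds $h$ from below. It follows that the time derivative of the state is bounded, and that the state converges to a point of our open set. This contradicts maximality.
\end{proof}

From now on this solution carries a superscript $\epsilon$. Let $\Psi$ be smooth, with $\Psi_i\in C_c^\infty([0,\infty);\Rig)$ and $\Psi_F\in C_c^\infty([0,\infty)\times\R^3;\R^3)$. Rigid fields have skew-symmetric gradients, so integrating \eqref{approx} in time gives
\begin{equation}\label{approxweak}
\Lambda^\epsilon(\Psi)+O(\sqrt\epsilon)=\sum_{i<j}\iint(\Psi_j-\Psi_i)\cdot n_i^\epsilon\,\mu_{ij}^\epsilon\dd x\dd t .
\end{equation}
Here $\Lambda^\epsilon$ is the functional $\Lambda$ formed with $q^\epsilon$, the approximate data, zero defect, and the Dirac measure at $z^\epsilon=(\rho_F^\epsilon,\sqrt{\rho_F^\epsilon}\,u_F^\epsilon)$. The error comes from the $W^{4,2}$ term and is estimated by \eqref{Eeps}. No boundary condition is imposed on $\Psi$ in \eqref{approxweak}.

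\smallskip
\textbf{Step 2: The construction of $(\nu,\D,q)$.}
The potential energy vanishes at $t=0$. Also $\varrho_F\to\rho_F^0$ in $L^\gamma$ and $\varrho_Fu_F^{0,k}\to\rho_F^0u_F^0$ in $L^1$, and $\limsup E^\epsilon\le E^0$. Hence the curves $q^\epsilon$ are uniformly Lipschitz. Along a subsequence, $q^\epsilon\to q$ locally uniformly and $(q^\epsilon)'\to q'$ weakly-$*$ in $L^\infty$. Each $q(t)$ is admissible. The momenta of the bodies are linear in $(q^\epsilon)'$, with coefficients continuous in $q^\epsilon$, so they converge weakly-$*$. Their kinetic energies are convex quadratic forms in $(q^\epsilon)'$, so they are weakly lower semicontinuous.

Apply Lemma~\ref{lem:YM} to $z^\epsilon$. Pass to a subsequence along which $e(z^\epsilon)$ and $\mathbb S(z^\epsilon)$ converge weakly-$*$, and put
\[
\D(t)=m_t^e(\overline\Omega),\qquad\nu_t^M=m_t^{\mathbb S}.
\]
The functions $a\cdot\mathbb Sa$, for $a\in\R^3$, and $\max\{2,3(\gamma-1)\}e-\tr\mathbb S$ are nonnegative. Lemma~\ref{lem:YM}(ii) thus gives assertion (a), and with it \eqref{defect} for a constant $\zeta$. On a compact subset of $\{(t,x):d_i<0\}$ we have $z^\epsilon=0$ for small $\epsilon$. So inside the solids $\nu=\delta_0$ and the defects vanish.

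The sequences $\rho_F^\epsilon$ and $\rho_F^\epsilon u_F^\epsilon$ are bounded in $L^\infty_tL^\gamma_x$ and $L_t^\infty L_x^{2\gamma/(\gamma+1)}$. They satisfy the continuity equation in $\R^3$ and converge weakly-$*$ to $\bar\rho$ and $\bar m$. We obtain \eqref{mass}, \eqref{energy}, and
\begin{equation}\label{Lconv}
\Lambda^\epsilon(\Psi)\to\Lambda(\Psi)\quad\text{for every smooth }\Psi .
\end{equation}

\smallskip
\textbf{Step 3: Bounds for the repulsive forces.}
The support of $\mu_{ij}^\epsilon(t,\cdot)$ lies in $\{0<d_i^\epsilon\le\epsilon\}\cap Y_j^\epsilon(K_j)$. On a bounded time interval, it therefore lies in any prescribed neighborhood of $\Gamma_{ij}$ once $\epsilon$ is small. Moreover $n_i^\epsilon\to n_i$ locally uniformly near $\Gamma_{iF}$. We claim that each $(t_0,x_0)\notin\Sigma$ has a neighborhood on which all $\mu_{ij}^\epsilon$ are bounded in $L^1$.

Suppose first that $x_0$ is not a contact point of $q(t_0)$. We may assume that $x_0\in\partial\B_{i,t_0}$ for exactly one $i$. Then only $\mu_{iF}^\epsilon$ is present near $(t_0,x_0)$. Take $\Psi_1=\dots=\Psi_N=0$ and $\Psi_F=\theta(t,x)\,n_i(t_0,x_0)$, where $\theta\ge0$ is a cutoff with small support around $(t_0,x_0)$. The right-hand side of \eqref{approxweak} is at least $\frac12\iint\theta\mu_{iF}^\epsilon$, and the left-hand side is bounded.

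Suppose next that $q(t_0)$ is unjammed, and let $\Psi_i=\xi_i$ be as in \eqref{unjam}. For each $x\in\bigcup_i\partial\B_{i,t_0}$ there is a vector $a_x$ such that
\[
(a_x-\xi_i(x))\cdot n_i(x)>0\quad\text{for all $i$ with }x\in\partial\B_{i,t_0}.
\]
Indeed, take $a_x=\xi_i(x)+n_i(x)$ if $x$ lies on one solid, and $a_x=\frac12(\xi_i+\xi_j)(x)$ if it lies on two. These inequalities persist near $x$ and are preserved under convex combinations. A partition of unity therefore gives $\Psi_F\in C_c^\infty(\R^3;\R^3)$ such that
\[
(\Psi_j-\Psi_i)\cdot n_i>0\quad\text{on }\Gamma_{ij}\cap\{t=t_0\},\qquad0\le i<j\le F.
\]
By compactness, $(\Psi_j-\Psi_i)\cdot n_i^\epsilon\ge c>0$ on the support of $\mu_{ij}^\epsilon$, for $t$ near $t_0$ and small $\epsilon$. Inserting $\theta(t)\Psi$ into \eqref{approxweak}, with a cutoff $\theta\ge0$ around $t_0$, proves the claim.

Along a further subsequence, $\mu_{ij}^\epsilon\dd x\dd t$ converges vaguely outside $\Sigma$ to a nonnegative Radon measure $\mu_{ij}$ carried by $\Gamma_{ij}$.

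\smallskip
\textbf{Step 4: The balance of momentum.}
Let $\Psi$ be a smooth test field. We may cut off $\Psi_F$ away from $\overline\Omega$. Only two solids meet at a point of $\Sigma$. By \eqref{lock}, such a point has a neighborhood in which all products $(\Psi_j-\Psi_i)\mu_{ij}^\epsilon$ vanish for small $\epsilon$. Near every other point, Step 3 applies. A finite partition of unity allows us to pass to the limit in \eqref{approxweak}, and \eqref{Lconv} gives \eqref{reaction}.

For a general test field, set $\Psi(t)=\Psi(0)$ for $t<0$, and mollify all components in $(t,x)$ with the same kernel. Rigid fields remain rigid. By compactness, \eqref{lock} continues to hold in a fixed neighborhood. The fields and their spatial gradients converge locally uniformly, and their time derivatives converge weakly-$*$ in $L^\infty_{\rm loc}$. Hence \eqref{reaction} holds for all test fields.

If \eqref{slip} holds, the terms of \eqref{reaction} with $j=F$ vanish. So do the others, because at a contact point $\Psi_i$ and $\Psi_j$ both have the same normal component as $\Psi_F$. This proves (b) and completes the verification of Definition~\ref{def:mv}.

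\smallskip
\textbf{Step 5: Regularity of the rigid velocities.}
In \eqref{reaction}, let $\Psi_i=\theta(t)\xi$ be the only nonzero component, with $\xi\in\Rig$ and $\theta$ supported in the unjammed times. We find that $\frac{\mathrm d}{\mathrm dt}\int\rho_iu_i\cdot\xi$ is a measure, dominated by a multiple of the sum of the time marginals of the reaction measures. These momenta determine $(V_i,\omega_i)$ through a linear isomorphism that depends smoothly on $q$. This proves the first part of (c).

Now let $I$ be an interval of small length $h$ inside a fixed compact interval of separated times. Choose $0\le\theta\le1$ equal to $1$ on $I$, with support of length at most $3h$ and $\int|\theta'|\le2$. Fix $\beta\in C_c^\infty((-1,1);[0,1])$ equal to $1$ near $0$. Take $\Psi_F=\theta(t)\beta(d_i/\delta)n_i$, with $\delta$ small, as the only nonzero component. Since $\bar m(t)$ and $\rho_F^0u_F^0$ are bounded in $L^{2\gamma/(\gamma+1)}$, H\"older's inequality and \eqref{reaction} give
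\[
\mu_{iF}(I\times\R^3)\le C\big(h/\delta+\delta^{\frac{\gamma-1}{2\gamma}}\big).
\]
For $\delta=h^{2\gamma/(3\gamma-1)}$ the right-hand side is $Ch^{(\gamma-1)/(3\gamma-1)}$. No other force acts on the $i$-th body during $I$. This proves (c) and the theorem. \qed

\section{Weak-Strong Uniqueness}

Let $(\nu,\D,q)$ and $(H,U,\tilde q)$ be as in Theorem~\ref{thm:ws}, with $q^0=\tilde q(0)$ and $\Erel^0\le1$. Constants may now depend on $\gamma$, the solids and the strong solution. In particular $E^0\le C$, so $|q'|\le C$ and $\int_{\F_t}\bar\rho\le C$. We extend $H,U$ to bounded Lipschitz functions on $\R^{1+3}$.

\subsection{Preliminary Estimates}

\begin{lemma}\label{lem:gap}
The solids of the strong solution stay at mutual distances at least $5\sigma$ on $[0,T]$, for some $\sigma>0$.
\end{lemma}

\begin{proof}
The function $h(t)=\dist(\tilde\B_{i,t},\tilde\B_{j,t})$ is Lipschitz. Consider a time at which it is positive and differentiable, and let $x_i,x_j$ be closest points. Then $n=(x_j-x_i)/h$ is normal to both solids. The distance between the material points through $x_i$ and $x_j$ touches $h$ from above at this time. By the slip conditions,
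\[
h'=(\tilde u_j(x_j)-\tilde u_i(x_i))\cdot n=(U(x_j)-U(x_i))\cdot n\ge-\operatorname{Lip}(U)\,h .
\]
Hence $h(t)\ge h(0)\exp(-\operatorname{Lip}(U)t)$.
\end{proof}

The next lemma is needed only in the presence of vacuum. Put $\kappa=1$ if $\gamma\le2$, and
\[
\kappa(t)=1+\int_{\tilde\F_t\cap\{H\ne0\}}|H|^{\alpha-1}|\nabla H|^2\dd x\quad\text{if }\gamma>2 .
\]

\begin{lemma}\label{lem:kappa}
We have $\kappa\in L^1(0,T)$.
\end{lemma}

\begin{proof}
Let $\gamma>2$, so that $0<\alpha<1$. Write $D_t=\partial_t+U\cdot\nabla$. For every compactly supported Lipschitz function $\phi$ on $\R^{1+3}$,
\begin{equation}\label{null}
\iint\nabla\phi\cdot D_tU=\iint\Big(D_t\phi\,\Div U+\phi\big[(\Div U)^2-\tr((\nabla U)^2)\big]\Big).
\end{equation}
For smooth $U$ this follows by integration by parts from $\Div D_tU=D_t\Div U+\tr((\nabla U)^2)$. Only first derivatives occur in \eqref{null}, so it extends to Lipschitz $U$ by mollification.

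For small $\delta>0$ put
\[
\chi=\min\Big\{1,\frac t\delta,\frac{T-t}\delta,\frac{\min_i\tilde d_i}{\delta}\Big\}_+,\qquad b(h)=\int_0^h(|s|+\delta)^{\alpha-1}\dd s .
\]
Then $\chi$ vanishes outside the fluid region. Uniformly in $\delta$, we have $\|\nabla_{t,x}\chi\|_{L^1}\le C$ and $|b(H)|+|H|b'(H)\le C$. By \eqref{strong}, $|D_tH|+|g|^2\le C|H|$ in the fluid region. So for $\phi=\chi b(H)$ the right-hand side of \eqref{null} is bounded, and so is $\iint b(H)\nabla\chi\cdot D_tU$. Since $D_tU=g-\nabla H$, we obtain
\[
\iint\chi b'(H)|\nabla H|^2\le C+\iint\chi b'(H)\,g\cdot\nabla H\le C+\frac12\iint\chi b'(H)|\nabla H|^2 .
\]
Absorb the last term, and let $\delta\downarrow0$ by monotone convergence.
\end{proof}

The following lemma removes condition \eqref{extra}. We never pass to the limit in the defect term, so the gradients of the approximating fields need only be bounded.

\begin{lemma}\label{lem:test}
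Suppose that the solids of $q$ stay at mutual distances at least $\sigma$ on $[0,T_*]$, where $T_*\le T$. Let $\Psi_i:[0,T_*]\to\Rig$ and $\Psi_F:[0,T_*]\times\R^3\to\R^3$ have $W^{1,\infty}$ norms at most $M$ and satisfy \eqref{slip}. Then, for a.e.\ $t\in(0,T_*)$,
\begin{equation}\label{momineq}
\Big|\mathcal P_t(\Psi)-\mathcal P^0(\Psi)-\int_0^t\mathcal A_\tau(\Psi)\dd\tau\Big|\le CM\int_0^t\zeta\D\dd\tau .
\end{equation}
\end{lemma}

\begin{proof}
Extend $q$ and $\Psi$ outside $[0,T_*]$ by their endpoint values. Fix $r>0$ such that the layers $\{|d_i|\le2r\}$ are disjoint and $d_i$ is $C^2$ in $x$ on its layer. With $\beta$ as in Step 5 above, put
\[
\beta_i=\beta(d_i/r),\qquad a_i=\beta_i\,(\Psi_F-\Psi_i)\cdot n_i,\qquad0\le i\le N .
\]
The functions $a_i$ have a space-time Lipschitz constant $\ell\le CM$, and $a_i=0$ on $\Gamma_{iF}$. Let $a_i^\delta$ and $\varphi^\delta$ be the space-time mollifications, at a scale $\delta\ll r$, of $\operatorname{sgn}(a_i)(|a_i|-2\ell\delta)_+$ and of $\Psi_F$. Then $a_i^\delta=0$ near $\Gamma_{iF}$. Define $\Psi_i^\delta=\Psi_i$ for $i\le N$, and
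\[
\Psi_F^\delta=\varphi^\delta+\sum_{i=0}^N\big[a_i^\delta-\beta_i\,(\varphi^\delta-\Psi_i)\cdot n_i\big]n_i .
\]
This field has the regularity required of a test field. It is bounded in $W^{1,\infty}$ by $CM$ and converges uniformly to $\Psi_F$. Hence its first derivatives converge weakly-$*$ in $L^\infty$.

In a neighborhood of $\Gamma_{iF}$ we have $(\Psi_F^\delta-\Psi_i)\cdot n_i=0$ identically. Differentiating along $n_i$ and using $(n_i\cdot\nabla)n_i=0$ gives $n_i\cdot\nabla(\Psi_F^\delta-\Psi_i)n_i=0$. Thus $\theta\Psi^\delta\in\tilde{\mathcal V}$ for every $\theta\in C_c^\infty([0,T_*))$. In the identity $\Lambda(\theta\Psi^\delta)=0$, estimate the defect term by \eqref{defect}. All other terms pair the test field or its first derivatives with integrable functions. Letting $\delta\to0$ gives
\[
\Big|\theta(0)\mathcal P^0(\Psi)+\int_0^{T_*}\big(\theta'\,\mathcal P_\tau(\Psi)+\theta\,\mathcal A_\tau(\Psi)\big)\dd\tau\Big|\le CM\int_0^{T_*}|\theta|\,\zeta\D\dd\tau .
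\]
Finally, let $\theta$ approximate $1_{[0,t]}$, where $t$ is a Lebesgue point of $\tau\mapsto\mathcal P_\tau(\Psi)$.
\end{proof}

\subsection{Change of Coordinates}

For $1\le i\le N$, let $G_i=\tilde Y_i\circ Y_i^{-1}$. This rigid map takes $\B_{i,t}$ to $\tilde\B_{i,t}$, and its linear part is $Q_i=\tilde{\mathbb O}_i\mathbb O_i^\top$. Let $\chi_i$ be a smooth cutoff carried rigidly by $\tilde\B_{i,t}$, equal to $1$ within distance $\sigma$ of this body and to $0$ beyond distance $2\sigma$. Set
\[
Z(t,x)=x+\sum_{i=1}^N\chi_i(t,x)\big(G_i(t,x)-x\big),\qquad\eta=|q-\tilde q|+|q'-\tilde q'|\le C.
\]
Differentiating these formulas gives
\begin{equation}\label{Z}
\|Z(t)-\mathrm{id}\|_{C^2}\le C|q-\tilde q|,\qquad\|\partial_tZ(t)\|_{C^1}+|Q_i'|\le C\eta .
\end{equation}
Fix $\delta_0>0$ so small that $|q-\tilde q|\le\delta_0$ implies $|\nabla Z-\mathbb I|\le\frac12$ and $|Y_i-\tilde Y_i|\le\sigma/2$ on $K_i$. Let $T_*\in(0,T]$ be maximal such that $|q-\tilde q|\le\delta_0$ on $[0,T_*]$.

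On this interval, Lemma~\ref{lem:test} applies, and $Z(t)$ is a diffeomorphism of $\R^3$. It equals $G_i$ near $\B_{i,t}$ and the identity near $\B_0$, so it maps $\F_t$ onto $\tilde\F_t$. Also $Z(0)=\mathrm{id}$. Define
\[
\hat H=H\circ Z,\qquad\hat R=\Pi'(\hat H),\qquad\hat U=(\nabla Z)^{-1}\,U\circ Z,\qquad\hat u_i=Q_i^\top\,\tilde u_i\circ G_i\in\Rig .
\]
The functions $\hat H,\hat U,\hat u_i$ have $W^{1,\infty}$ norms at most $C$. Since $\tilde n_i\circ G_i=Q_in_i$, the tuple $\hat\Psi=(\hat u_1,\dots,\hat u_N,\hat U)$ satisfies \eqref{slip}.

Write $\hat D_t=\partial_t+\hat U\cdot\nabla$. The map $(t,x)\mapsto(t,Z)$ is bi-Lipschitz, so for Lipschitz $\phi$ the chain rule gives, almost everywhere,
\[
\hat D_t(\phi\circ Z)=(\partial_t\phi+U\cdot\nabla\phi)\circ Z+\partial_tZ\cdot(\nabla\phi)\circ Z .
\]
By \eqref{Z}, $\nabla\hat H=(\nabla H)\circ Z+O(\eta)$, $\Div\hat U=(\Div U)\circ Z+O(\eta)$ and $\hat D_t(\nabla Z)^{-1}=O(\eta)$. Hence \eqref{strong} gives
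\begin{equation}\label{res}
\begin{aligned}
\hat g&:=\hat D_t\hat U+\nabla\hat H, &\quad|\hat g|^2&\le C(\hat H_-+\eta^2),\\
\hat f&:=\hat D_t\hat H+(\gamma-1)\hat H\Div\hat U=f\circ Z+s, &\quad |s|&\le C\eta\,(|\nabla H|+|H|)\circ Z .
\end{aligned}
\end{equation}

\subsection{Proof of Theorem \ref{thm:ws} (Relative energy analysis)}

For $t<T_*$, put $w=\lambda'-\sqrt{\lambda_1}\,\hat U$ and
\begin{equation}\label{Erel}
\Erel(t)=\int_{\F_t}\Big\langle\frac{|w|^2}2+\Phi(\lambda_1|\hat H),\nu\Big\rangle\dd x+\frac12\sum_{i=1}^N\int\rho_i|u_i-\hat u_i|^2\dd x .
\end{equation}
Let $\mathcal G=\Erel+\D+|q-\tilde q|^2$. We have $(u_i-\hat u_i)\circ Y_i=\partial_tY_i-Q_i^\top\partial_t\tilde Y_i$, and all norms on the space of affine maps are equivalent. Therefore
\begin{equation}\label{eta}
\eta^2\le C\mathcal G,\qquad|u_i-\hat u_i|\le C\eta\quad\text{on }\B_{i,t}.
\end{equation}

\smallskip
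\textbf{Step 1: The relative energy inequality.}
Expanding \eqref{Erel}, we find
\[
\Erel+\D=E(t)-\mathcal P_t(\hat\Psi)+\int_{\F_t}\bar\rho\Big(\frac{|\hat U|^2}2-\hat H\Big)+\int_{\F_t}\Pi(\hat H)+\frac12\sum_{i=1}^N\int\rho_i|\hat u_i|^2 .
\]
We use \eqref{energy} for the first term and \eqref{momineq} for the second. For the third we use \eqref{mass}, which extends to Lipschitz test functions by mollification. For the last two, the transport theorem, the divergence theorem and \eqref{slip} give
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int_{\F_t}\Pi(\hat H)&=\int_{\F_t}\big(\hat R\,\hat D_t\hat H+\Pi(\hat H)\Div\hat U\big)+\sum_{i=1}^N\int_{\partial\B_{i,t}}\Pi(\hat H)(\hat u_i-u_i)\cdot n_i\dd S,\\
\frac{\mathrm d}{\mathrm dt}\,\frac12\int\rho_i|\hat u_i|^2&=\int\rho_i\,\hat u_i\cdot(\partial_t\hat u_i+u_i\cdot\nabla\hat u_i).
\end{align*}
The initial terms add up to $\Erel^0$. Since $u_i\cdot(u_i\cdot\nabla\hat u_i)=0$, we obtain for a.e.\ $t<T_*$
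\begin{equation}\label{REI}
\Erel(t)+\D(t)\le\Erel^0+\int_0^t\Big(C\zeta\D+\mathcal I_F+\sum_{i=1}^N\mathcal I_i\Big)\dd\tau,
\end{equation}
where
\begin{align*}
\mathcal I_i&=\int\rho_i(\hat u_i-u_i)\cdot(\partial_t\hat u_i+u_i\cdot\nabla\hat u_i)\dd x+\int_{\partial\B_{i,\tau}}\Pi(\hat H)(\hat u_i-u_i)\cdot n_i\dd S,\\
\mathcal I_F&=-\int_{\F_\tau}\big\langle w\otimes w:\nabla\hat U+\sqrt{\lambda_1}\,w\cdot\hat g+(\lambda_1-\hat R)\hat D_t\hat H+(\lambda_1^\gamma-\Pi(\hat H))\Div\hat U,\nu\big\rangle\dd x .
\end{align*}

\smallskip
\textbf{Step 2: The solid terms.}
Differentiating $\hat u_i\circ Y_i=Q_i^\top\partial_t\tilde Y_i$ in time gives
\[
(\partial_t\hat u_i+u_i\cdot\nabla\hat u_i)\circ Y_i=Q_i^\top\partial_t^2\tilde Y_i+(Q_i')^\top\partial_t\tilde Y_i .
\]
Newton's laws for the strong solution say that, for almost every time and all $\xi\in\Rig$,
\[
\int_{K_i}\varrho_i\,\partial_t^2\tilde Y_i\cdot(\xi\circ\tilde Y_i)\dd y=-\int_{\partial\tilde\B_{i,t}}\Pi(H)\,\tilde n_i\cdot\xi\dd S .
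\]
Take $\xi=Q_i(\hat u_i-u_i)\circ G_i^{-1}$. Then the contribution of $Q_i^\top\partial_t^2\tilde Y_i$ to $\mathcal I_i$ cancels the boundary integral. By \eqref{Z} and \eqref{eta},
\begin{equation}\label{solid}
|\mathcal I_i|\le C\eta\,|Q_i'|\le C\mathcal G .
\end{equation}

\smallskip
\textbf{Step 3: The fluid terms.}
Insert $\hat D_t\hat H=f\circ Z+s-(\gamma-1)\hat H\Div\hat U$, and use $(\gamma-1)\hat H\hat R=\gamma\Pi(\hat H)$. This gives
\begin{align*}
\mathcal I_F={}&-\int_{\F_\tau}\big\langle w\otimes w:\nabla\hat U+(\gamma-1)\Phi(\lambda_1|\hat H)\Div\hat U,\nu\big\rangle\dd x\\
&-\int_{\F_\tau}\big\langle\sqrt{\lambda_1}\,w\cdot\hat g+(\lambda_1-\hat R)\,f\circ Z+(\lambda_1-\hat R)s,\nu\big\rangle\dd x .
\end{align*}
The first integral is bounded by $C\Erel$. The function $f\circ Z$ vanishes unless $\hat H<0$, and then $\hat R=0$. So \eqref{strong}, \eqref{res} and the inequality in \eqref{Pi} yield
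\[
|\sqrt{\lambda_1}\,w\cdot\hat g|+|(\lambda_1-\hat R)\,f\circ Z|\le|w|^2+C\lambda_1(\hat H_-+\eta^2)\le|w|^2+C\Phi(\lambda_1|\hat H)+C\lambda_1\eta^2 .
\]
These terms contribute at most $C\mathcal G$. For the remaining one, we rearrange $\Phi(\lambda_1|\hat H-s)\ge0$ as
\begin{equation}\label{fenchel}
-(\lambda_1-\hat R)s\le\Phi(\lambda_1|\hat H)+\Theta,\qquad\Theta:=\Pi(\hat H-s)-\Pi(\hat H)+s\,\Pi'(\hat H).
\end{equation}
Both $\hat H$ and $s$ are bounded. If $\gamma\le2$, then $\Pi'$ is locally Lipschitz, so $\Theta\le Cs^2\le C\eta^2$. If $\gamma>2$, we use the elementary inequality
\[
|a_+^\alpha-h_+^\alpha|\le|h|^{\alpha-1}|a-h|,\qquad a\in\R,\quad h\ne0,\quad 0<\alpha<1.
\]
It gives $\Theta\le C|\hat H|^{\alpha-1}s^2$ where $\hat H\ne0$. Almost everywhere on $\{\hat H=0\}$ we have $s=0$, because $\nabla H=0$ a.e.\ on $\{H=0\}$. In both cases, \eqref{res} and a change of variables give $\int_{\F_\tau}\Theta\le C\kappa\eta^2$. Hence
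\begin{equation}\label{fluid}
\mathcal I_F\le C\kappa\,\mathcal G .
\end{equation}

\smallskip
\textbf{Step 4: Conclusion.}
We have $|q-\tilde q|^2(t)\le2\int_0^t\eta^2\dd\tau$. Together with \eqref{eta}, \eqref{REI}, \eqref{solid} and \eqref{fluid}, this gives
\[
\mathcal G(t)\le\Erel^0+C\int_0^t(\kappa+\zeta)\,\mathcal G\dd\tau\quad\text{for a.e. }t<T_* .
\]
By Lemma~\ref{lem:kappa} and Gronwall's inequality, $\mathcal G\le C_1\Erel^0$ a.e.\ on $(0,T_*)$, where $C_1=\exp(C\|\kappa+\zeta\|_{L^1(0,T)})$. If $C_1\Erel^0\le\delta_0^2/4$, then $|q-\tilde q|\le\delta_0/2$ on $[0,T_*]$, and maximality forces $T_*=T$. So $q$ stays separated, and \eqref{stab} follows from \eqref{eta}.

If the initial data agree, then $\mathcal G=0$. Thus $q=\tilde q$, $Z=\mathrm{id}$ and $\D=0$. Moreover $\Phi(\lambda_1|H)=0$ and $w=0$ hold $\nu$-almost everywhere, which means that $\lambda=(R,\sqrt R\,U)$. \qed

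\appendix

\section{Proof of Proposition \ref{prop:jam}}

(a) We reduce the claim to Sard's theorem, in the spirit of the Morse--Sard theorems for nonsmooth functions (see \cite{BDD}). Let $r$ be so small that the thickened bodies are smooth. Put $K_0=\B_0$, $Y_0=\mathrm{id}$, $a_0=0$, and $a_i=1$ for $i\ge1$. For $0\le i<j\le N$ define
\[
h_{ij}(q,y,z)=\frac{|Y_j(z)-Y_i(y)|}{a_i+a_j},\qquad(q,y,z)\in\mathcal Q\times\partial K_i\times\partial K_j .
\]
This function is smooth where it is positive.

Let $q$ be jammed for the thickened bodies. Admissibility gives $h_{ij}(q,\cdot,\cdot)\ge r$. A contact point $x$ of the $i$-th and $j$-th solids, with normal $n=n_i(x)$, determines $y,z$ through $Y_i(y)=x-a_irn$ and $Y_j(z)=x+a_jrn$. At this point $h_{ij}=r$, so the derivatives of $h_{ij}$ in $y$ and $z$ vanish. Identify $T_q\mathcal Q$ with $\Rig^N$. For a rigid field $\xi$, the component $\xi\cdot n$ is constant along lines parallel to $n$. Hence the derivative of $h_{ij}$ in $q$ is the linear form
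\[
(\xi_1,\dots,\xi_N)\mapsto\frac{(\xi_j-\xi_i)(x)\cdot n}{a_i+a_j}.
\]
As $x$ ranges over all contact points, these forms make up a compact set. Its convex hull contains $0$, since otherwise a separating hyperplane would give \eqref{unjam}. So $0$ is a convex combination of finitely many of them, with weights $\theta_1,\dots,\theta_m$. Consequently $r$ is a critical value of
\[
(q,(y_l,z_l)_l,(\theta_l)_l)\mapsto\sum_{l=1}^m\theta_l\,h_{i_lj_l}(q,y_l,z_l),
\]
defined on the smooth manifold where $\sum_l\theta_l=1$ and all $h_{i_lj_l}>0$. The derivative in $\theta$ vanishes because all the values $h_{i_lj_l}$ equal $r$. There are countably many such functions, and none depends on $r$. By Sard's theorem, their critical values form a null set.

\smallskip
(b) Let $q^0$ be separated and $q$ admissible. Suppose first that $\Omega=B(0,\ell)$. The rigid map from $q^0$ to $q$ takes $\Omega$ to an open ball $B(z,\ell)$ containing $\B_1$. At a contact point $|x-z|<\ell=|x|$, so $x\cdot z>0$. As $n_0=-x/\ell$, the field $\xi_1=-z$ satisfies \eqref{unjam}.

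Suppose next that $\Omega$ is convex and the body is a ball of radius $a$, with centers $z^0$ and $z$ in the two configurations. At a contact point we have $(z-x)\cdot n_0=a$, while $(z^0-x)\cdot n_0>a$ by convexity. So $\xi_1=z^0-z$ satisfies \eqref{unjam}.

\smallskip
(c) Consider the smooth bounded domain
\[
\Omega=\big\{x:\ x_2^2+x_3^2<1+x_1^3(3-x_1)/8\big\}.
\]
Take a homogeneous unit ball with initial center $e_1$ and velocity $u_1^0=-e_1$, and let $\rho_F^0=0$. The function $1+x_1^3(3-x_1)/8$ exceeds $1$ on $(0,3)$, and it lies in $[1-x_1^2/2,1)$ on $[-1,0)$. So the ball centered at $(1-t)e_1$ is separated from the wall for $0\le t<1$. At $t=1$ it touches the wall exactly along the circle $\{x_1=0,\ |x|=1\}$, where the normals are orthogonal to $e_1$.

On each interval $[0,T]$ with $T<1$, this free motion is a strong solution: take $H=-1$ and any smooth $U$ with the slip conditions. By Theorem~\ref{thm:ws}, every measure-valued solution follows it until $t=1$. By \eqref{mass}, $\bar\rho=0$ for all time, and hence $\bar m=0$.

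Suppose that \eqref{reaction} holds with locally finite measures and without \eqref{lock}. Take $\Psi_1=0$ and $\Psi_F=\theta(t)\varphi(x)$, and let $\theta$ decrease to $1_{\{1\}}$. Since $\bar m=0$, we have $\Lambda(\Psi)\to0$. Thus $n_0\mu_{0F}+n_1\mu_{1F}=0$ on $\{t=1\}$. So on this time slice $\mu_{1F}$, like $\mu_{01}$, is carried by the contact circle.

Now take $\Psi_F=0$ and $\Psi_1=\theta(t)e_1$. It follows that $V_1\cdot e_1$ is locally of bounded variation and has no jump at $t=1$. Hence $X_1\cdot e_1\in(-1,0)$ shortly after $t=1$. The plane $\{x_1=X_1\cdot e_1\}$ then cuts the ball in a disc of radius $1$, and it cuts $\overline\Omega$ in a smaller disc. This contradicts admissibility. \qed

\begin{thebibliography}{99}

\bibitem{BDD} L.~Barbet, M.~Dambrine and A.~Daniilidis, \emph{The Morse--Sard theorem for Clarke critical values}, Adv. Math. 242 (2013).

\bibitem{BNR} K.~Bhandari, \v{S}.~Ne\v{c}asov\'a and A.~Roy, \emph{Convergence to Euler flow for a compressible fluid coupled to a rigid body with Navier-slip condition}, arXiv:2612.13246.

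\bibitem{CKNRT} M.~Caggio, O.~Kreml, \v{S}.~Ne\v{c}asov\'a, A.~Roy and T.~Tang, \emph{Measure-valued solutions and weak-strong uniqueness for the incompressible inviscid fluid-rigid body interaction}, arXiv:2006.06975.

\bibitem{CLT} Y.~Cao, E.~Lunasin and E.~S.~Titi, \emph{Global well-posedness of the three-dimensional viscous and inviscid simplified Bardina turbulence models}, Commun. Math. Sci. 4 (2006).

\bibitem{CGK} A.~\v{C}e\v{s}\'ik, G.~Gravina and M.~Kampschulte, \emph{Inertial evolution of non-linear viscoelastic solids in the face of (self-)collision}, arXiv:2212.00705.

\bibitem{CN} N.~V.~Chemetov and \v{S}.~Ne\v{c}asov\'a, \emph{The motion of the rigid body in the viscous fluid including collisions. Global solvability result}, Nonlinear Anal. Real World Appl. 34 (2017).

\bibitem{Fe} E.~Feireisl, \emph{On the motion of rigid bodies in a viscous compressible fluid}, Arch. Ration. Mech. Anal. 167 (2003).

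\bibitem{FGSW} E.~Feireisl, P.~Gwiazda, A.~\'Swierczewska-Gwiazda and E.~Wiedemann, \emph{Dissipative measure-valued solutions to the compressible Navier--Stokes system}, Calc. Var. Partial Differential Equations 55 (2016).

\bibitem{FM} E.~Feireisl and V.~M\'acha, \emph{On the motion of rigid bodies in a perfect fluid}, arXiv:1910.09898.

\bibitem{GJW} S.~S.~Ghoshal, A.~Jana and E.~Wiedemann, \emph{Weak-strong uniqueness for the isentropic Euler equations with possible vacuum}, arXiv:2103.16560.

\bibitem{GS} O.~Glass and F.~Sueur, \emph{Uniqueness results for weak solutions of two-dimensional fluid-solid systems}, arXiv:1203.2894.

\bibitem{GSW} P.~Gwiazda, A.~\'Swierczewska-Gwiazda and E.~Wiedemann, \emph{Weak-strong uniqueness for measure-valued solutions of some compressible fluid models}, Nonlinearity 28 (2015).

\bibitem{HK} T.~J.~Healey and S.~Kr\"omer, \emph{Injective weak solutions in second-gradient nonlinear elasticity}, ESAIM Control Optim. Calc. Var. 15 (2009).

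\bibitem{KNP} O.~Kreml, \v{S}.~Ne\v{c}asov\'a and T.~Piasecki, \emph{Weak-strong uniqueness for the compressible fluid-rigid body interaction}, arXiv:1905.10137.

\bibitem{LW} Q.~Li and E.~Wiedemann, \emph{Weak-strong uniqueness for a rigid body immersed in an inviscid compressible fluid}, arXiv:2603.03151.

\bibitem{LXZ} T.~Luo, Z.~Xin and H.~Zeng, \emph{Well-posedness for the motion of physical vacuum of the three-dimensional compressible Euler equations with or without self-gravitation}, arXiv:1402.3640.

\bibitem{MUK} T.~Makino, S.~Ukai and S.~Kawashima, \emph{Sur la solution \`a support compact de l'\'equation d'Euler compressible}, Japan J. Appl. Math. 3 (1986).

\bibitem{NRRS} \v{S}.~Ne\v{c}asov\'a, M.~Ramaswamy, A.~Roy and A.~Schl\"omerkemper, \emph{Motion of a rigid body in a compressible fluid with Navier-slip boundary condition}, J. Differential Equations 338 (2022).

\bibitem{Pe} P.~Pedregal, \emph{Parametrized Measures and Variational Principles}, Birkh\"auser, Basel, 1997.

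\bibitem{RS} F.~Rousset and P.~Su, \emph{Well-posedness of the motion of a rigid body immersed in a compressible inviscid fluid}, arXiv:2512.09741.

\bibitem{Sch} M.~Schatzman, \emph{A class of nonlinear differential equations of second order in time}, Nonlinear Anal. 2 (1978).

\end{thebibliography}

\end{document}
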